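\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\catsp}{\mathit{CatSpec}}
\newcommand{\catspb}{\mathit{CatSpec}_{\approx}}
\newcommand{\pathsp}{\mathit{PathSpec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\emb}{\hookrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title[Bi-embeddable categoricity and paths through trees]{Degrees of bi-embeddable categoricity and paths through computable trees}
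\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bi-embeddable categoricity spectra of computable structures, and with them the degrees of bi-embeddable categoricity. A set of degrees is such a spectrum if and only if, for some computable sequence of trees, it consists of the degrees that compute a path through each ill-founded tree in the sequence. We show that the strong degrees of bi-embeddable categoricity and the strong degrees of categoricity are both exactly the treeable degrees, and that all of these are realized by bi-embeddably trivial structures. We also give a degree of categoricity that is not strong, and a degree of bi-embeddable categoricity that is not a degree of categoricity.
\end{abstract}

\maketitle

\section{Introduction}
A structure can have many computable presentations, and the isomorphisms between them need not be computable. To measure how hard they are to find, Fokina, Kalimullin, and Miller~\cite{FKM10} associated with a computable structure $\St$ its \emph{categoricity spectrum} $\catsp(\St)$, which consists of the degrees that compute an isomorphism from $\St$ onto each of its computable copies. A least element of this set is the \emph{degree of categoricity} of $\St$. It is \emph{strong} if there are two computable copies of $\St$ such that every isomorphism between them computes it.

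The same questions can be asked about equivalence relations coarser than isomorphism. We write $\A\approx\B$, and call $\A$ and $\B$ \emph{bi-embeddable}, if each embeds into the other. Interest in the effective content of this relation comes from the theorem of Montalb\'an~\cite{Mon05} that, up to bi-embeddability, hyperarithmetic linear orders are computable. The following notions are due to Bazhenov, Fokina, Rossegger, and San Mauro~\cite{BFRS19,BFRS21}. We abbreviate ``bi-embeddable'' and ``bi-embeddably'' by ``b.e.''

\begin{definition}
The \emph{b.e.\ categoricity spectrum} $\catspb(\St)$ of a computable structure $\St$ consists of the degrees that compute embeddings $\A\emb\St$ and $\St\emb\A$ for each computable $\A\approx\St$. A least element $\mathbf d$ of this set is the \emph{degree of b.e.\ categoricity} of $\St$. It is \emph{strong} if there are computable $\A,\B\approx\St$ such that $f\oplus g$ computes $\mathbf d$ whenever $f\colon\A\emb\B$ and $g\colon\B\emb\A$.
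\end{definition}

These degrees have been studied for equivalence structures~\cite{BFRS19} and for other algebraic classes~\cite{BRZ20}. The main general result is in~\cite{BFRS21}. It says that the degrees d.c.e.\ in and above $\mathbf 0^{(\alpha)}$, for $\alpha$ a computable successor ordinal, and the degrees $\mathbf 0^{(\lambda)}$, for $\lambda$ a computable limit ordinal, are degrees of b.e.\ categoricity. The witnessing structures are \emph{b.e.\ trivial}, that is, isomorphic to every structure with which they are bi-embeddable. That paper leaves open whether categoricity spectra and b.e.\ categoricity spectra can be separated.

More is known for isomorphisms. After~\cite{FKM10,CFS13,CDHM20}, Csima and Ng~\cite{CN22} showed that all $\Delta^0_2$ degrees are strong degrees of categoricity. Csima and Rossegger~\cite{CR24} extended this to all intervals $[\mathbf 0^{(\alpha)},\mathbf 0^{(\alpha+1)}]$. They called a degree \emph{treeable} if it is the least degree of a path through some computable subtree of $\omega^{<\omega}$. Building on work of Turetsky~\cite{Tur20}, they proved that a degree above $\mathbf 0''$ is a strong degree of categoricity if and only if it is treeable. They asked whether every treeable degree is a degree of categoricity, and whether every degree of categoricity is treeable~\cite[Questions 1 and 2]{CR24}. An older question, which goes back to~\cite{FKM10}, is whether every degree of categoricity is the strong degree of categoricity of some structure; see~\cite{LG25} for recent work on it. Individual structures whose degree of categoricity is not strong were constructed in~\cite{BKY18,CS19,Tur20}.

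In Section~\ref{sec:char} we determine all b.e.\ categoricity spectra, and thereby all degrees of b.e.\ categoricity. We also determine the strong degrees, both for embeddings and for isomorphisms, with no assumption that they lie above $\mathbf 0''$. In Section~\ref{sec:sep} we separate the resulting classes of degrees. Altogether we obtain
\begin{align*}
\{\text{treeable degrees}\}&=\{\text{strong degrees of b.e.\ categoricity}\}\\
&=\{\text{strong degrees of categoricity}\}\\
&\subsetneq\{\text{degrees of categoricity}\}\\
&\subsetneq\{\text{degrees of b.e.\ categoricity}\},
\end{align*}
which answers the four questions above.

\section{Characterizing bi-embeddable categoricity spectra}\label{sec:char}
A \emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. We write $\preceq$ for the initial segment relation and $[T]$ for the set of paths through $T$. Languages are computable and may be infinite.

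\begin{definition}
The \emph{path spectrum} of a uniformly computable sequence of trees $\vec T=(T_i)_{i\in\omega}$ is
\[
\pathsp(\vec T)=\{\mathbf d:\text{for all $i$, if $[T_i]\neq\emptyset$, then $\mathbf d$ computes a member of $[T_i]$}\}.
\]
\end{definition}

The paths need not be computed uniformly in $i$. The treeable degrees are the least elements of path spectra of constant sequences. We prove three theorems in this section.

\begin{theorem}\label{thm:spectra}
A set of degrees is the b.e.\ categoricity spectrum of a computable structure if and only if it is a path spectrum. The structure can be taken to be relational. In particular, the degrees of b.e.\ categoricity are exactly the least elements of path spectra.
\end{theorem}

\begin{theorem}\label{thm:trivial}
Let $\vec T$ be a uniformly computable sequence of ill-founded trees. There is a computable, b.e.\ trivial, relational structure $\St$ with
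\[\catspb(\St)=\catsp(\St)=\pathsp(\vec T).\]
Moreover, $\St$ has a computable copy $\St'$ such that every embedding $\St\emb\St'$ computes a path through $T_0$.
\end{theorem}

\begin{theorem}\label{thm:strong}
The following are equivalent for a Turing degree $\mathbf d$.
\begin{enumerate}
\item $\mathbf d$ is treeable.
\item $\mathbf d$ is the strong degree of b.e.\ categoricity of a b.e.\ trivial structure.
\item $\mathbf d$ is a strong degree of b.e.\ categoricity.
\item $\mathbf d$ is a strong degree of categoricity.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:trivial} uses Turetsky's idea~\cite{Tur20} of coding a tree by affine spaces over $\mathbb F_2$, so that a nonzero coherent system of translations traces a path. In~\cite{Tur20,CR24} the computable copies are then controlled by a priority construction, and $\mathbf 0''$ is needed to turn a path into an isomorphism. We instead give each copy its own instance of a tree, twisted in the same way as the copy itself, so that the two twists cancel. An isomorphism onto a given copy then needs only a path and finitely much information about the construction.

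We will use one standard fact, which goes back to Jockusch and McLaughlin~\cite{JM69}. Given a $\Pi^0_2$ class $P\subseteq\omega^\omega$, joining each member of $P$ with its function of least witnesses yields, uniformly, a $\Pi^0_1$ class whose members have the same degrees. Hence we may use uniformly $\Pi^0_2$ classes in place of the sets $[T_i]$ in the definition of a path spectrum.

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Let $\St$ be computable, and let $(\M_e)_{e\in\omega}$ list the partial computable structures in its language. The classes
\[P_e=\{f\oplus g:\M_e\text{ is total},\ f\colon\M_e\emb\St,\text{ and }g\colon\St\emb\M_e\}\]
are uniformly $\Pi^0_2$, and their path spectrum is $\catspb(\St)$.

Conversely, let $\vec T$ be given, and put $C=\{(i,\sigma):\sigma\in T_i\}$. Call $(i,\sigma)$ and $(j,\tau)$ \emph{compatible} if $i=j$ and $\sigma,\tau$ are $\preceq$-comparable. The structure $\St$ has universe $\omega\times C$, and we call $\{n\}\times C$ its $n$th \emph{column}. It has the following relations.
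\begin{itemize}
\item $E(x,y)$ says that $x$ and $y$ are in the same column.
\item $N(x,y)$ says that the column of $y$ immediately follows that of $x$.
\item $U_{i,m}$ holds of the elements $(n,(i,\sigma))$ with $|\sigma|=m$.
\item For incompatible $u,v\in C$, the relation $R_{u,v}$ holds exactly of the pairs $((n,u),(n,v))$, $n\in\omega$.
\end{itemize}
Each $u\in C$ is incompatible with some $v\in C$, so a self-embedding of $\St$ preserves second coordinates. As it also preserves $E$ and $N$, it has the form $(n,u)\mapsto(n+k,u)$ for some $k$.

\begin{claim}
$\pathsp(\vec T)\subseteq\catspb(\St)$.
\end{claim}
\begin{proof}
Let $\mathbf d\in\pathsp(\vec T)$ and let $\M\approx\St$ be computable. Fix any $g\colon\M\emb\St$, and let $M_n$ be the preimage of the $n$th column. Composing $g$ with an embedding $\St\emb\M$ shows that, for some $k$, the range of $g$ includes all columns $n\geq k$. The sets $M_n$ are uniformly computable: they are $E$-classes when nonempty, we may fix representatives for $n\leq k$, and we find representatives for $n>k$ using $N$. If $n\geq k$ and $x\in M_n$, we compute $g(x)=(n,u)$ by searching for $u,v,y$ with $R_{u,v}(x,y)$. Thus $(n,u)\mapsto g^{-1}(n+k,u)$ is a computable embedding of $\St$ into $\M$.

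To embed $\M$ into $\St$, it remains to give a $\mathbf d$-computable embedding of $M_n$ into the $n$th column for each of the finitely many $n<k$. We may assume that $M_n$ is infinite. Suppose that $g(M_n)$ contains $(n,u)$ and $(n,v)$ with $u,v$ incompatible. Only finitely many $w\in C$ are compatible with both $u$ and $v$. So the relations $R_{w,u}$ and $R_{w,v}$ identify $g(x)$ for almost all $x\in M_n$, and $g\res M_n$ is computable. Otherwise, $g(M_n)$ comes from an infinite chain in a single tree $T_i$. Then $T_i$ is ill-founded, so $\mathbf d$ computes some $f\in[T_i]$. Send the element of $M_n$ satisfying $U_{i,m}$, if there is one, to $(n,(i,f\res m))$. This is an embedding, since no $R_{u,v}$ holds on its domain or on its range.
\end{proof}

For the other inclusion, let $f\in[T_i]$. Let $\A$ be the substructure of $\St$ consisting of the columns $n\geq1$ and the elements $a_m=(0,(i,f\res m))$, $m\in\omega$. Then $\A\approx\St$. If we name each $a_m$ by its index, then $\A$ becomes computable, because no $R_{u,v}$ involves these elements. An embedding $\A\emb\St$ sends $a_m$ to some $(n,(i,\sigma_m))$, where $n$ does not depend on $m$ and $|\sigma_m|=m$. It preserves the negations of the $R_{u,v}$, so the $\sigma_m$ are pairwise comparable. Hence it computes a path through $T_i$.
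\end{proof}

The first paragraph of this proof works equally well for isomorphisms, so every categoricity spectrum is a path spectrum.

\begin{cor}\label{cor:incl}
Every categoricity spectrum is a b.e.\ categoricity spectrum, and every degree of categoricity is a degree of b.e.\ categoricity.
\end{cor}

\subsection{B.e.\ trivial structures and strong degrees}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Replacing $T_k$ by the product of $T_0,\dots,T_k$ does not change the path spectrum. So we assume that every path through $T_k$ computes a path through $T_i$ for each $i\leq k$.

A \emph{guess} is a finite sequence $\alpha$ of elements of $\omega\cup\{\infty\}$. It is \emph{twisted} if it ends with $\infty$, and \emph{plain} otherwise. An \emph{$\alpha$-generator of level $n$} is a symbol $[\alpha,\sigma]$ with $\sigma\in T_{|\alpha|}$ and $|\sigma|=n$. A \emph{vector} is a finite sum of generators over $\mathbb F_2$; we identify it with the set of its summands, and with a numerical code for this set. For a vector $x$, let $\odd(x)$ be the set of guesses $\alpha$ such that $x$ contains an odd number of $\alpha$-generators. We call $x$ \emph{balanced} if $\odd(x)=\emptyset$.

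We now \emph{open} pairs $(\alpha,n)$ in stages. Let $V_{n,s}$ be the span of all $\alpha$-generators of level $n$, for those $\alpha$ such that $(\alpha,n)$ was opened before stage $s$. Let $\ell_j(s)$ be the greatest $\ell\leq s$ such that, for all $n<\ell$, $\phi_j(n)$ converges within $s$ steps to a balanced vector in $V_{n,s}$. At stage $s$ we open every pair $(\alpha,n)$ such that $n\leq s$ and, for all $j<|\alpha|$,
\[
\alpha(j)=\infty\ \Rightarrow\ \ell_j(s)>n\qquad\text{and}\qquad\alpha(j)<\infty\ \Rightarrow\ \ell_j(s)=\alpha(j).
\]
This is a computable recursion on $s$. If $(\alpha,n)$ is opened, then so is $(\beta,m)$ for all $\beta\preceq\alpha$ and $m\leq n$.

Put $V_n=\bigcup_sV_{n,s}$. The numbers $\ell_j(s)$ are nondecreasing in $s$; let $\ell_j\leq\infty$ be their limit. Thus $\ell_j=\infty$ if and only if $\phi_j(n)$ is a balanced vector in $V_n$ for every $n$. Call $\alpha$ \emph{true} if $\alpha(j)=\ell_j$ for all $j<|\alpha|$. The true guesses form a chain. Infinitely many of them are plain, since $\ell_j=0$ whenever $\phi_j$ is nowhere defined.

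For each opened pair $(\alpha,n)$, define a balanced vector in $V_n$ by
\[
t_{\alpha,n}=\begin{cases}\phi_{|\alpha|-1}(n)&\text{if $\alpha$ is twisted},\\0&\text{if $\alpha$ is plain}.\end{cases}
\]
Define linear maps $\pi\colon V_{n+1}\to V_n$ by
\begin{equation}\label{eq:pi}
\pi[\alpha,\sigma]=[\alpha,\sigma\res n]+t_{\alpha,n}.
\end{equation}
As the $t_{\alpha,n}$ are balanced, $\odd(\pi x)=\odd(x)$ for all $x$.

\begin{claim}\label{cl:open}
A guess $\alpha$ is true if and only if $(\alpha,n)$ is opened for every $n$. If $(\alpha,n)$ is opened and $\beta\preceq\alpha$, then $t_{\beta,n}$ contains no $\alpha$-generator.
\end{claim}
\begin{proof}
If $\alpha$ is true, then $(\alpha,n)$ is opened at every large enough stage. Suppose that $\alpha(j)\neq\ell_j$. If $\alpha(j)=\infty$, then $(\alpha,n)$ is never opened for $n\geq\ell_j$. If $\alpha(j)<\infty$, then $\ell_j(s)=\alpha(j)$ for only finitely many $s$, so only finitely many pairs $(\alpha,n)$ are opened.

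For the second statement we may assume that $\beta$ is twisted, of length $j+1$. Let $s$ be the first stage at which $(\alpha,n)$ is opened. Since $\alpha(j)=\infty$, we have $\ell_j(s)>n$. Hence $t_{\beta,n}=\phi_j(n)$ lies in $V_{n,s}$, which involves no $\alpha$-generator.
\end{proof}

A \emph{thread} is a sequence $(z_n)_{n\in\omega}$ with $z_n\in V_n$ and $\pi z_{n+1}=z_n$ for all $n$.

\begin{claim}\label{cl:thread}
A thread with $\alpha\in\odd(z_0)$ computes a path through $T_{|\alpha|}$.
\end{claim}
\begin{proof}
The finite set $F=\odd(z_n)$ does not depend on $n$. Its members have generators in every $V_n$, so they are true. Let $\gamma$ be the longest of them. By~\eqref{eq:pi},
\[
z_n=\sum_{[\beta,\sigma]\in z_{n+1}}[\beta,\sigma\res n]+\sum_{\beta\in F}t_{\beta,n}.
\]
By Claim~\ref{cl:open}, the second sum contains no $\gamma$-generator. So whenever $[\gamma,\tau]\in z_n$, there is $\sigma\succ\tau$ with $[\gamma,\sigma]\in z_{n+1}$. Starting from $[\gamma,\langle\rangle]\in z_0$, we compute a path through $T_{|\gamma|}$. This suffices, as $|\gamma|\geq|\alpha|$.
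\end{proof}

Let $L\subseteq V_0$ be the span of the generators $[\alpha,\langle\rangle]\in V_0$ with $\alpha$ twisted. For $c\in V_0$, the structure $\St_c$ has as its universe the disjoint union of the $V_n$, and it has the following relations.
\begin{itemize}
\item For each $n$, a unary relation $U_n$, interpreted as $V_n$.
\item For each generator $v$, of level $n$ say, a binary relation $E_v$, which holds of $(x,y)$ if $x,y\in V_n$ and $x+y=v$.
\item The graph of $\pi$.
\item A unary relation $Q$, interpreted as the coset $c+L$.
\end{itemize}
The universe is an infinite c.e.\ set, and the relations are uniformly decidable on it. Via a computable enumeration of the universe, we regard $\St_c$ as a computable structure. We let $\St=\St_0$.

A map preserving the $U_n$ and the $E_v$ acts on each $V_n$ as a translation. Therefore the embeddings $\St\emb\St_c$ are exactly the maps
\begin{equation}\label{eq:transl}
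x\mapsto x+z_n\quad(x\in V_n),\qquad\text{where $(z_n)$ is a thread and $z_0\in c+L$.}
\end{equation}
In particular, all self-embeddings of $\St$ are onto. So if $g\colon\M\emb\St$ and $h\colon\St\emb\M$, then $gh$ is onto, and both $g$ and $h$ are isomorphisms. It follows that $\St$ is b.e.\ trivial and that $\catspb(\St)=\catsp(\St)$.

\begin{claim}
$\St$ is $\mathbf d$-computably categorical for every $\mathbf d\in\pathsp(\vec T)$.
\end{claim}
\begin{proof}
Let $\M\cong\St$ be computable, and put $M_n=U_n^\M$. Following the edges $E_v$ gives a simply transitive action $(b,x)\mapsto b+x$ of $V_n$ on $M_n$, computable uniformly in $n$. We also write $\pi$ for the computable maps $M_{n+1}\to M_n$. Then $\pi(b+x)=\pi b+\pi x$.

Fix $b_0\in Q^\M$, the image of $0\in V_0$ under some isomorphism. For each $n$, search for $b_n\in M_n$ with $\pi^nb_n=b_0$; the image of $0\in V_n$ is one such element. Then find the vector $t_n\in V_n$ with $\pi b_{n+1}=b_n+t_n$. Applying $\pi^n$ to this equation gives $\pi^nt_n=0$, so $t_n$ is balanced. Let $j$ be an index for the computable function $n\mapsto t_n$. Then $\ell_j=\infty$. Hence the true guess $\alpha$ of length $j+1$ is twisted, and $t_{\alpha,n}=t_n$ for all $n$.

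Take a $\mathbf d$-computable $f\in[T_{|\alpha|}]$, and put $y_n=b_n+[\alpha,f\res n]$. Then
\[
\pi y_{n+1}=b_n+t_n+[\alpha,f\res n]+t_n=y_n,
\]
and $y_0\in b_0+L=Q^\M$. So the map sending $x\in V_n$ to $y_n+x$ is a $\mathbf d$-computable isomorphism from $\St$ onto $\M$.
\end{proof}

Finally, let $\alpha$ be true and plain, and let $c=[\alpha,\langle\rangle]$. For $f\in[T_{|\alpha|}]$, the vectors $[\alpha,f\res n]$ form a thread, so $\St_c\cong\St$. Every $z_0\in c+L$ has $\alpha\in\odd(z_0)$. By~\eqref{eq:transl} and Claim~\ref{cl:thread}, every embedding $\St\emb\St_c$ computes a path through $T_{|\alpha|}$. As $\alpha$ can be arbitrarily long, $\catsp(\St)\subseteq\pathsp(\vec T)$. The empty guess gives the copy $\St'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Theorem~\ref{thm:trivial}, applied to a constant sequence, shows that (1) implies (2) and (4). Clearly (2) implies (3). If $\A$ and $\B$ witness (3), then $\{f\oplus g: f\colon\A\emb\B,\ g\colon\B\emb\A\}$ is a $\Pi^0_2$ class that has a $\mathbf d$-computable member and all of whose members compute $\mathbf d$. So (3) implies (1). The same argument shows that (4) implies (1), as was observed in~\cite{CR24}.
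\end{proof}

Let $\alpha$ be any computable ordinal. Every degree in $[\mathbf 0^{(\alpha)},\mathbf 0^{(\alpha+1)}]$ contains the unique path through some computable tree (see~\cite[Section 1.2]{CR24}). If $h$ is such a path of degree $\mathbf 0^{(\alpha)}$, then the joins of $h$ with the $\{0,1\}$-valued functions that are diagonally noncomputable relative to $h$ form a $\Pi^0_1$ class. We obtain the following special cases, which include the examples in~\cite[Section 2]{BFRS21}.

\begin{cor}
Let $\alpha$ be a computable ordinal. Every degree between $\mathbf 0^{(\alpha)}$ and $\mathbf 0^{(\alpha+1)}$ is the strong degree of b.e.\ categoricity of a b.e.\ trivial structure. The PA degrees over $\mathbf 0^{(\alpha)}$ form the b.e.\ categoricity spectrum of a b.e.\ trivial structure.
\end{cor}

\section{Degrees of categoricity vs degrees of bi-embeddable categoricity}\label{sec:sep}
By Theorem~\ref{thm:strong} and Corollary~\ref{cor:incl}, the degrees of categoricity lie between the treeable degrees and the degrees of b.e.\ categoricity. We now show that both inclusions are proper.

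\begin{theorem}\label{thm:notstrong}
There is a degree $\mathbf d$ with $\mathbf d''=\mathbf 0''$ that is the degree of categoricity and the degree of b.e.\ categoricity of a b.e.\ trivial structure, but is not treeable. Hence $\mathbf d$ is neither the strong degree of categoricity nor the strong degree of b.e.\ categoricity of any structure.
\end{theorem}

\begin{theorem}\label{thm:notcat}
There is a degree of b.e.\ categoricity below $\mathbf 0^{(4)}$ that is not a degree of categoricity. In particular, some b.e.\ categoricity spectrum is not a categoricity spectrum.
\end{theorem}

Both degrees come from a variant of Harrington's tree pulldown method~\cite{HG25}. In the next lemma, (1) and (2) are familiar features of that method. We add (3) to obtain least elements of path spectra. Items (4) and (5) are needed only for Theorem~\ref{thm:notcat}. A map on strings is \emph{monotone} if it preserves $\preceq$.

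\begin{lemma}\label{lem:step}
Let $W\subseteq\omega$, and let $S$ be a $W'$-computable tree. There are a $W$-computable tree $T$ and a homeomorphism $F\colon[S]\to[T]$ such that the following hold for all $x\in[S]$ and $y=F(x)$.
\begin{enumerate}
\item $(W\oplus y)'\equiv_TW'\oplus y\equiv_TW'\oplus x$, uniformly in $x$.
\item $W'\not\leq_TW\oplus y$.
\item $W'\leq_TW\oplus y\oplus z$ for every $z\in[T]$ other than $y$.
\item If $Z$ is a $W$-co-c.e.\ tree with $y\in[Z]$, then there is a string $\rho$ such that $\rho\conc\nu\in Z$ for all $\nu\in\omega^{\leq3}$.
\item If $g\in\omega^\omega$ and $g\leq_TW\oplus y$, then there are a monotone $W'$-computable map $\theta\colon\omega^{<\omega}\to\omega^{<\omega}$ and a computable function $r$ such that, for every $\sigma\prec x$, we have $\theta(\sigma)\prec g$, and $|\theta(\sigma)|\geq n$ whenever $\sigma$ has an entry $\geq r(n)$.
\end{enumerate}
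\end{lemma}
\begin{proof}
Let $(R_e)_{e\in\omega}$ list the $W$-c.e.\ subsets of $\omega^{<\omega}$. A string \emph{decides} $R_e$ if it has an initial segment in $R_e$ or has no extension in $R_e$. Let $m(n)$ be the stage at which the $W$-computable enumeration of $W'$ settles below $n$.

We define a monotone $W'$-computable map $H$ on $\omega^{<\omega}$ by recursion along a computable list of all strings in which each string comes after its proper initial segments. Let $H(\langle\rangle)=\langle\rangle$. We obtain $H(\sigma\conc k)$ from $H(\sigma)$, of length $l$, in three steps.
\begin{enumerate}
\item[(i)] Append $m(l)+k$.
\item[(ii)] Append $m(l+1),m(l+2),\dots$ until the string is longer than all values of $H$ defined so far.
\item[(iii)] Extend the string so that it decides $R_e$ for all $e\leq|\sigma|+k$.
\end{enumerate}
Call the positions filled in step (iii) \emph{free} for $\sigma\conc k$. By step (ii), no position is free for two different strings.

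For $x\in\omega^\omega$, the function $G=H(x)=\bigcup_nH(x\res n)$ is 1-generic relative to $W$ in Baire space. By the standard properties of 1-generics, $(W\oplus G)'\equiv_TW'\oplus G$ uniformly, and $W\oplus G$ does not compute $W'$. By step (i), $W'\oplus G\equiv_TW'\oplus x$ uniformly. We have $H(x)(n)\geq m(n)$ unless $n$ is free for an initial segment of $x$. So if $x\neq\tilde x$, then
\[\max\{H(x)(n),H(\tilde x)(n)\}\geq m(n)\quad\text{for almost all $n$,}\]
and hence $W'\leq_TW\oplus H(x)\oplus H(\tilde x)$.

Let $S^*=\{\tau:\tau\preceq H(\sigma)\text{ for some }\sigma\in S\}$. Given $W'$, the entry of a string that follows $H(\sigma)$ determines the only $k$ for which $H(\sigma\conc k)$ can be comparable with that string. It follows that $S^*$ is a $W'$-computable tree and that $H$ is a homeomorphism from $[S]$ onto $[S^*]$. Fix a $W$-computable approximation $(S^*_u)_{u\in\omega}$ converging to $S^*$.

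For $G\in\omega^\omega$, put $u_{-1}=-3$, and let $u_k$ be the least $u\geq u_{k-1}+3$ such that all initial segments of $G\res k$ are in $S^*_u$. Note that $u_k\geq k$, and that $u_k$ depends only on $G\res k$. All the $u_k$ exist if and only if $G\in[S^*]$. In this case let $\Psi(G)$ be the concatenation of the blocks
\[\langle G\res u_k,\ G(u_k),\ G(u_k+1),\ G(u_k+2)\rangle,\qquad k\in\omega,\]
where the string $G\res u_k$ is coded by a single number. Both $\Psi$ and its inverse are $W$-computable. A function is in the range of $\Psi$ if and only if, for each $k$, the string coded in block $k$ has the length $u_k$ prescribed above, and this string followed by the other three entries of the block is an initial segment of the string coded in block $k+1$. This is a $\Pi^0_1(W)$ condition, so the range of $\Psi$ is $[T]$ for a $W$-computable tree $T$. Let $F=\Psi\circ H$. Writing $G=H(x)$, we have $W\oplus y\equiv_TW\oplus G$ uniformly, and (1)--(3) follow.

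For (4), consider the strings $\tau$ such that, for some $k\leq|\tau|$, the numbers $u_0,\dots,u_k$ computed from $\tau\res k$ exist, $u_k+3\leq|\tau|$, and the blocks $0,\dots,k$ computed from $\tau$ form a string outside $Z$. This set is $W$-c.e.\ and contains no initial segment of $G$. By genericity, for some $k$ it contains no extension of $G\res u_k$. For $\nu\in\omega^3$, the blocks $0,\dots,k$ computed from $(G\res u_k)\conc\nu$ form the string $(y\res(4k+1))\conc\nu$. So $\rho=y\res(4k+1)$ works.

For (5), write $g=\Phi^{W\oplus G}$. Let $\Phi[\tau]$ be the longest string of length at most $|\tau|$ that $\Phi$ computes from $W$ and $\tau$ within $|\tau|$ steps. Put $\theta(\sigma)=\Phi[H(\sigma)]$, and let $R_{r(n)}=\{\tau:|\Phi[\tau]|\geq n\}$. This set is closed under extensions and contains all long enough initial segments of $G$. If $\sigma\prec x$ has an entry $\geq r(n)$, then $H(\sigma)$ decides $R_{r(n)}$, and therefore belongs to it.
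\end{proof}

We now iterate the lemma. The argument for (c) below follows Harrington's solution of McLaughlin's conjecture~\cite{HG25}.

\begin{lemma}\label{lem:D}
For every $n\geq2$ there is a computable ill-founded tree $T$ whose leftmost path $D$ has the following properties.
\begin{enumerate}
\item[(a)] $D^{(n)}\leq_T\emptyset^{(n)}$, and $\emptyset^{(i+1)}\not\leq_TD^{(i)}$ for $i<n$.
\item[(b)] A degree computes $D$ if and only if, for every $k$, it computes a path through $T$ extending $D\res k$.
\item[(c)] The class $\{X\in\omega^\omega:X\geq_TD\}$ is not $\Sigma^0_{n+1}$.
\item[(d)] If $U$ is a $\emptyset'$-computable tree with a $D$-computable path, then there is a monotone $\emptyset'$-computable map $\eta\colon\omega^{\leq3}\to U$ with $\lim_k|\eta(\nu\conc k)|=\infty$ whenever $|\nu|<3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_n=2^{<\omega}$. For $i=n-1,\dots,0$, apply Lemma~\ref{lem:step} to $W=\emptyset^{(i)}$ and $S_{i+1}$, obtaining $S_i$ and $F_i\colon[S_{i+1}]\to[S_i]$. Let $T=S_0$. For $y\in[T]$, put $y_0=y$ and $y_{i+1}=F_i^{-1}(y_i)$. By (1) and induction on $i\leq n$,
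\begin{equation}\label{eq:jumps}
y^{(i)}\equiv_T\emptyset^{(i)}\oplus y_i\equiv_T\emptyset^{(i)}\oplus y,\quad\text{uniformly in $y\in[T]$.}
\end{equation}
By (2), $\emptyset^{(i+1)}\not\leq_Ty^{(i)}$ for $i<n$. If $y,z\in[T]$ are distinct, $i<n$, and $y\oplus z$ computes $\emptyset^{(i)}$, then it computes $y_i\oplus z_i$, and hence $\emptyset^{(i+1)}$ by (3). Therefore
\begin{equation}\label{eq:join}
y\oplus z\geq_T\emptyset^{(n)}\quad\text{for all distinct $y,z\in[T]$.}
\end{equation}

The composition of the $F_i$ is a $\emptyset^{(n)}$-computable homeomorphism from $2^\omega$ onto $[T]$. By compactness, $\emptyset^{(n)}$ computes canonical indices for the finite sets $\{y\res k:y\in[T]\}$, uniformly in $k$. So $D\leq_T\emptyset^{(n)}$, and (a) follows.

Suppose that a degree computes a path extending $D\res k$ for each $k$. If these paths are all equal, then they are equal to $D$. Otherwise the degree computes $\emptyset^{(n)}$ by~\eqref{eq:join}, and so it computes $D$. This proves (b).

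By~\eqref{eq:jumps}, the map $y\mapsto y^{(n)}$ is continuous on $[T]$. Hence each $\Pi^0_n$ class meets $[T]$ in a relatively clopen set, and each $\Sigma^0_{n+1}$ class meets it in a relatively open set. No path computes $\emptyset'$, so by~\eqref{eq:join} the only path that computes $D$ is $D$ itself. As $D$ is not isolated in $[T]$, we get (c).

For (d), let $g\in[U]$ be $D$-computable. Apply (5) to $F_0$, with $y=D$ and $x=D_1$, to get $\theta$ and $r$. Let $Z$ be the tree of strings all of whose initial segments $\sigma$ satisfy the following: $\theta(\sigma)\in U$, and $|\theta(\sigma)|\geq l$ for every $l$ such that $\sigma$ has an entry $\geq r(l)$. Then $Z$ is $\emptyset'$-co-c.e.\ and $D_1\in[Z]$. Apply (4) to $F_1$ to get $\rho$, and let $\eta(\nu)=\theta(\rho\conc\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notstrong}]
Take $T$ and $D$ from Lemma~\ref{lem:D} with $n=2$, and let $\mathbf d=\deg_T(D)$. Then $\mathbf d''=\mathbf 0''$. As $D\leq_T\emptyset''$, there is a $\Pi^0_2$ relation $R$ such that $\rho\prec D$ if and only if $\exists u\,R(\rho,u)$. The classes
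\[P_k=\{\langle u\rangle\conc y:y\in[T]\text{ and }R(y\res k,u)\}\]
are nonempty and uniformly $\Pi^0_2$. By (b), their path spectrum is the cone above $\mathbf d$, and Theorem~\ref{thm:trivial} provides the structure. If a computable tree $U$ witnessed that $\mathbf d$ is treeable, then $\{X:X\geq_TD\}=\{X:\exists e\ \Phi^X_e\in[U]\}$ would be $\Sigma^0_3$, contrary to (c).
\end{proof}

\subsection{A degree of b.e.\ categoricity that is not a degree of categoricity}
To prove Theorem~\ref{thm:notcat} we will show that, for a suitable $D$, the set of indices of copies of any $D$-computably categorical structure is $\Sigma^0_4$. The $\Sigma^0_4$ description is the following.

\begin{definition}
Let $\A$ and $\B$ be computable structures with universe $\omega$ in the same relational language. They are \emph{linked} if there are nonempty $\Sigma^0_2$ sets $K_0,\dots,K_3$ of finite partial isomorphisms from $\A$ to $\B$ such that, for all $i<3$ and $m\in\omega$, each $p\in K_{i+1}$ has an extension in $K_i$ whose domain and range include $\{0,\dots,m\}$.
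\end{definition}

The next lemma is a version of the pairs of structures theorem of Ash and Knight~\cite{AK90}. Since the sets $K_i$ are only $\Sigma^0_2$, we give a proof. It uses a form of Montalb\'an's game between an engineer and an extender~\cite{Mon}.

\begin{lemma}\label{lem:pairs}
If $\A$ and $\B$ are linked, then there is a uniformly computable sequence of structures $(\mathcal C_n)_{n\in\omega}$ with universe $\omega$ such that
\[
\mathcal C_n\cong\begin{cases}\A&\text{if }n\notin\emptyset''',\\ \B&\text{if }n\in\emptyset'''.\end{cases}
\]
\end{lemma}
\begin{proof}
A \emph{tuple} is a finite sequence of distinct elements of $\A$ or of $\B$, tagged with its structure. In particular there are two empty tuples. Let $\bar a\sim_0\bar b$ if the tuples have the same length $l$ and satisfy the same atomic formulas in the first $l$ relation symbols. For $1\leq i\leq3$, let $\sim_i$ be the equivalence relation generated by the pairs $(\bar a,p(\bar a))$, where $p\in K_i$ and $\bar a$ is a tuple from the domain of $p$. The relation $\sim_0$ is computable and the others are $\Sigma^0_2$. Each $\sim_i$ refines $\sim_0$, passes to initial segments of equal length, and relates the two empty tuples.

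For $i<3$, write $\bar a\trianglelefteq_i\bar w$ if some extension of $\bar a$ is $\sim_i$-equivalent to $\bar w$. This relation is c.e.\ in $\emptyset^{(i)}$. Applying the extension property of the sets $K_i$ to the generating pairs of $\sim_{i+1}$, we get
\begin{equation}\label{eq:bf}
\bar a'\sim_{i+1}\bar a\ \text{ and }\ \bar a\trianglelefteq_i\bar w\quad\Longrightarrow\quad\bar a'\trianglelefteq_i\bar w.
\end{equation}
In particular, $\bar a\trianglelefteq_i\bar w$ whenever $\bar a$ is $\sim_{i+1}$-equivalent to an initial segment of $\bar w$, for instance when $\bar a$ is empty.

For $i\leq3$, the game $\Gamma_i$ is played as follows. The engineer opens with an empty tuple $\bar a_0$. Given $\bar a_j$, the extender plays a \emph{reply} $\bar b_j$ to it, meaning an extension of $\bar a_j$ that contains the elements $0,\dots,|\bar a_j|$. The engineer then plays some $\bar a_{j+1}\sim_i\bar b_j$. The $\sim_0$-types of the $\bar b_j$ cohere, and so they define a structure on $\omega$, the \emph{result} of the run. We view a strategy for the engineer as a partial function of the extender's moves. It \emph{builds} $\mathcal C$ if the result of every run that follows it is isomorphic to $\mathcal C$.

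Fix $n$. Let $\mathcal C$ be $\A$ if $n\notin\emptyset'''$, and $\B$ otherwise. In $\Gamma_3$, a $\emptyset'''$-computable strategy builds $\mathcal C$: open with the empty tuple of $\mathcal C$, and always play $\bar a_{j+1}=\bar b_j$. Now let $i\leq2$, and suppose that $\xi$ is a $\emptyset^{(i+1)}$-computable strategy that builds $\mathcal C$ in $\Gamma_{i+1}$. Uniformly in an index for $\xi$, we produce a $\emptyset^{(i)}$-computable strategy that builds $\mathcal C$ in $\Gamma_i$ if $i>0$, and a computable copy of $\mathcal C$ if $i=0$. Three applications of this prove the lemma.

Fix total, uniformly $\emptyset^{(i)}$-computable, tuple-valued functions $\xi_s$ that converge to $\xi$ on its domain, and whose opening moves $\xi_s()$ are empty tuples. We maintain a list $\bar a_0,\bar b_0,\dots,\bar b_{k-1},\bar a_k$ and a tuple $\bar u$ extending $\bar a_k$, such that
\begin{equation}\label{eq:inv}
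\text{for all $j<k$, $\ \bar b_j$ is a reply to $\bar a_j$ and $\bar b_j\trianglelefteq_i\bar u$.}
\end{equation}
Initially $k=0$ and $\bar u=\bar a_0=\xi_0()$.

A round begins with a reply $\bar b_k$ to $\bar u$, which is then also a reply to $\bar a_k$. We choose a number $s$, larger than in all earlier rounds, and a tuple $\bar w\in\{\bar u,\bar b_k\}$. Let $j\leq k$ be least with $\bar a_j\neq\xi_s(\bar b_0,\dots,\bar b_{j-1})$, and let $j=k+1$ if there is no such number. Put $\bar a=\xi_s(\bar b_0,\dots,\bar b_{j-1})$. The choice of $s$ and $\bar w$ is \emph{admissible} if
\[
\bar b_0,\dots,\bar b_{j-1},\bar a\ \trianglelefteq_i\ \bar w,\qquad\text{and $\bar w=\bar b_k$ in case $j=k+1$.}
\]
After an admissible choice, the new list is $\bar a_0,\bar b_0,\dots,\bar b_{j-1},\bar a$, and the new $\bar u$ is an extension of $\bar a$ that is $\sim_i$-equivalent to $\bar w$, found by search. This preserves~\eqref{eq:inv}. We explain how to make admissible choices.

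\emph{Case $i>0$.} Here $\sim_{i+1}$ is c.e.\ in $\emptyset^{(i)}$. So we may assume that $\xi_s(\bar b_0,\dots,\bar b_l)\sim_{i+1}\bar b_l$ always holds, by using the value $\bar b_l$ whenever the equivalence has not been verified by stage $s$. Then the list is always a position of $\Gamma_{i+1}$, and each of $\bar b_0,\dots,\bar b_k,\bar a$ is $\sim_{i+1}$-equivalent to an initial segment of $\bar b_k$. Hence $\bar w=\bar b_k$ is admissible with any $s$. We obtain a strategy in $\Gamma_i$ by playing the successive values of $\bar u$, taking the extender's move as $\bar b_k$, and always choosing $\bar w=\bar b_k$.

\emph{Case $i=0$.} We take $\bar b_k$ to be the least reply to $\bar u$, and search for an admissible choice. To see that there is one, define $j^*$ like $j$, with $\xi$ in place of $\xi_s$. The list follows $\xi$ before $\bar a_{j^*}$, so the values of $\xi$ involved are defined. For large $s$ we have $j=j^*$ and $\bar a=\xi(\bar b_0,\dots,\bar b_{j-1})$, which is empty or $\sim_1$-equivalent to $\bar b_{j-1}$. If $j^*\leq k$, then $\bar w=\bar u$ is admissible by~\eqref{eq:bf} and~\eqref{eq:inv}. If $j^*=k+1$, then the list is a position of $\Gamma_1$, and $\bar w=\bar b_k$ is admissible as in the first case.

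In both cases the list converges to an infinite run of $\Gamma_{i+1}$ that follows $\xi$. Indeed, suppose that $\bar a_0,\bar b_0,\dots,\bar b_{j-1}$ no longer change and follow $\xi$. Then $\xi_s(\bar b_0,\dots,\bar b_{j-1})$ converges, so $\bar a_j$ eventually takes the value $\xi(\bar b_0,\dots,\bar b_{j-1})$ permanently. One round later the list has an entry $\bar b_j$, and this entry is never removed.

Each value of $\bar u$ is $\sim_0$-equivalent to an initial segment of the next, and each $\bar b_j$ of the limit run is $\sim_0$-equivalent to some value of $\bar u$. So the values of $\bar u$ define the same structure on $\omega$ as the limit run, and this structure is isomorphic to $\mathcal C$. If $i>0$, it is the result of the run of $\Gamma_i$. If $i=0$, it is computable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notcat}]
Take $T$ and $D$ from Lemma~\ref{lem:D} with $n=4$, and let $\mathbf d=\deg_T(D)\leq\mathbf 0^{(4)}$. For $\rho\in\omega^{<\omega}$, consider the $\Pi^0_1$ class
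\[P_\rho=\{y\in[T]:y\res|\rho|\leq_{\mathrm{lex}}\rho\}.\]
As $D$ is the leftmost path, every nonempty $P_\rho$ contains $D$, and $P_{D\res k}$ consists of the paths extending $D\res k$. By (b), the path spectrum of these classes is the cone above $\mathbf d$. By Theorem~\ref{thm:spectra}, $\mathbf d$ is a degree of b.e.\ categoricity.

Suppose that $\mathbf d$ is the degree of categoricity of $\A$. By (c), $\mathbf d\neq\mathbf 0$, so $\A$ is infinite. We may assume that its universe is $\omega$ and, replacing functions and constants by their graphs, that it is relational. Let $(\M_e)_{e\in\omega}$ list the partial computable structures on $\omega$ in its language, and put
\[J=\{e:\M_e\text{ is total and }\M_e\cong\A\}.\]
Since $D$ computes an isomorphism whenever there is one, $J$ is $\Sigma^0_3(D)$.

\begin{claim}
$e\in J$ if and only if $\M_e$ is total and $\A$ and $\M_e$ are linked.
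\end{claim}
\begin{proof}
Let $e\in J$, and let $h\colon\A\cong\M_e$ be $D$-computable. Let $U$ be the tree of strings $\tau$ such that
\[p_\tau=\{(j,\tau(2j)):2j<|\tau|\}\cup\{(\tau(2j+1),j):2j+1<|\tau|\}\]
is a partial isomorphism from $\A$ to $\M_e$. It is $\emptyset'$-computable and has the path $h\oplus h^{-1}$. With $\eta$ as in (d), the sets $K_i=\{p_{\eta(\nu)}:|\nu|=3-i\}$ show that $\A$ and $\M_e$ are linked.

Conversely, suppose that $\A$ and $\M_e$ are linked but not isomorphic. By Lemma~\ref{lem:pairs}, the complement of $\emptyset'''$ is many-one reducible to $J$, and so it is c.e.\ in $D''$. Since $\emptyset'''$ is also c.e.\ in $D''$, we get $\emptyset'''\leq_TD''$, contrary to (a).
\end{proof}

It is a $\Pi^0_3$ property of four $\Sigma^0_2$ indices that they witness that $\A$ and $\M_e$ are linked. By the claim, $J$ is therefore $\Sigma^0_4$. As $\catsp(\A)$ is the cone above $\mathbf d$,
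\[X\geq_TD\iff\forall e\,\bigl(e\notin J\ \text{ or }\ \exists i\ \Phi_i^X\colon\A\cong\M_e\bigr).\]
The right-hand side is $\Pi^0_4$, which contradicts (c).
\end{proof}

Thus the assumption in Theorem~\ref{thm:trivial} that all the trees are ill-founded cannot be dropped. We do not have an exact description of the path spectra that are categoricity spectra.

\begin{thebibliography}{CDHM20}

\bibitem[AK90]{AK90} C.~J. Ash and J.~F. Knight, \emph{Pairs of recursive structures}, Ann. Pure Appl. Logic 46 (1990), 211--234.

\bibitem[BFRS19]{BFRS19} N.~Bazhenov, E.~Fokina, D.~Rossegger, and L.~San Mauro, \emph{Degrees of bi-embeddable categoricity of equivalence structures}, Arch. Math. Logic 58 (2019), 543--563.

\bibitem[BFRS21]{BFRS21} N.~Bazhenov, E.~Fokina, D.~Rossegger, and L.~San Mauro, \emph{Degrees of bi-embeddable categoricity}, Computability 10 (2021), 1--16. arXiv:1907.03553.

\bibitem[BKY18]{BKY18} N.~Bazhenov, I.~Kalimullin, and M.~Yamaleev, \emph{Degrees of categoricity and spectral dimension}, J. Symb. Log. 83 (2018), 103--116.

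\bibitem[BRZ20]{BRZ20} N.~Bazhenov, D.~Rossegger, and M.~Zubkov, \emph{On bi-embeddable categoricity of algebraic structures}, arXiv:2005.07829.

\bibitem[CDHM20]{CDHM20} B.~F. Csima, M.~Deveau, M.~Harrison-Trainor, and M.~A. Mahmoud, \emph{Degrees of categoricity above limit ordinals}, Computability 9 (2020). arXiv:1805.10249.

\bibitem[CFS13]{CFS13} B.~F. Csima, J.~N.~Y. Franklin, and R.~A. Shore, \emph{Degrees of categoricity and the hyperarithmetic hierarchy}, Notre Dame J. Form. Log. 54 (2013), 215--231.

\bibitem[CN22]{CN22} B.~F. Csima and K.~M. Ng, \emph{Every $\Delta^0_2$ degree is a strong degree of categoricity}, J. Math. Log. 22 (2022).

\bibitem[CR24]{CR24} B.~F. Csima and D.~Rossegger, \emph{Degrees of categoricity and treeable degrees}, J. Math. Log. 24 (2024). arXiv:2209.04524.

\bibitem[CS19]{CS19} B.~F. Csima and J.~Stephenson, \emph{Finite computable dimension and degrees of categoricity}, Ann. Pure Appl. Logic 170 (2019), 58--94.

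\bibitem[FKM10]{FKM10} E.~Fokina, I.~Kalimullin, and R.~Miller, \emph{Degrees of categoricity of computable structures}, Arch. Math. Logic 49 (2010), 51--67.

\bibitem[HG25]{HG25} L.~A. Harrington and P.~M. Gerdes, \emph{The tree pulldown method: McLaughlin's conjecture and beyond}, arXiv:2504.14323.

\bibitem[JM69]{JM69} C.~G. Jockusch and T.~G. McLaughlin, \emph{Countable retracing functions and $\Pi^0_2$ predicates}, Pacific J. Math. 30 (1969), 67--93.

\bibitem[LG25]{LG25} J.~Lakerdas-Gayle, \emph{Isomorphism spectra and computably composite structures}, arXiv:2501.16586.

\bibitem[Mon05]{Mon05} A.~Montalb\'an, \emph{Up to equimorphism, hyperarithmetic is recursive}, J. Symb. Log. 70 (2005), 360--378.

\bibitem[Mon]{Mon} A.~Montalb\'an, \emph{A new game metatheorem for Ash--Knight style priority constructions}, \url{https://math.berkeley.edu/~antonio/papers/gameMetatheorem.pdf}.

\bibitem[Tur20]{Tur20} D.~Turetsky, \emph{Coding in the automorphism group of a computably categorical structure}, J. Math. Log. 20 (2020). arXiv:1905.07850.

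\end{thebibliography}
\end{document}
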